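\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\op{\operatorname}
\def\sA{\mathscr{A}}
\def\sB{\mathscr{B}}
\def\sC{\mathscr{C}}
\def\E{\mathscr{E}}
\def\F{\mathscr{F}}
\def\G{\mathscr{G}}
\def\K{\mathscr{K}}
\def\sL{\mathscr{L}}
\def\M{\mathscr{M}}
\def\O{\mathscr{O}}
\def\sP{\mathscr{P}}
\def\Q{\mathscr{Q}}
\def\P{\mathbf{P}}
\def\Hom{\op{Hom}}
\def\Ext{\op{Ext}}
\def\coker{\op{coker}}
\def\im{\op{im}}
\def\rank{\op{rank}}
\def\depth{\op{depth}}
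\def\codim{\op{codim}}
\def\a{\underline{a}}
\def\b{\underline{b}}
\def\c{\underline{c}}
\def\d{\underline{d}}
\def\g{\underline{g}}

\begin{document}

\title{Minimal sheaves via linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that a biliaison class of sheaves on a projective variety has minimal members, from which the others arise by deformations and elementary moves.
The key step takes place on a general linear section, where the sheaves involved are vector bundles.
The proof constructs a minimal sheaf by a greedy choice of sections, and shows that one deformation is enough to reach a minimal sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

The structure of even linkage classes in codimension two was determined in a series of works beginning with Lazarsfeld and Rao \cite{LR83}.
Martin-Deschamps and Perrin \cite{MDP90} treated space curves, and Ballico, Bolondi and Migliore \cite{BBM91} treated locally Cohen--Macaulay subschemes of projective space.
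Their results were extended and sharpened by Nollet \cite{Nollet96}, Strano \cite{Strano04} and Hartshorne \cite{Hartshorne03}.
The outcome is known as the Lazarsfeld--Rao property.
\begin{enumerate}[leftmargin=*]
\item Each class has minimal members, and these are deformations of one another.
\item Elementary moves lead from a minimal member to every other member.
\end{enumerate}

\medskip

Zhang \cite{Zhang} extended both statements to sheaves of arbitrary rank satisfying a depth condition $(S_m^+)$.
On a smooth variety, this condition means torsion-free for $m=1$, reflexive for $m=2$, and locally free when $m$ is the dimension.
In this article we reprove that theorem in the following form (Theorem~\ref{Main}).
Let $X$ be a Cohen--Macaulay projective variety with $H^1_*(\O_X)=0$, and consider the $(S_m^+)$ sheaves in one biliaison class.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item There are minimal sheaves among them, and any two minimal sheaves lie in a rigid family.
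\item Each of them is carried to a minimal sheaf by one rigid deformation, then elementary biliaisons of negative height, then at most one reduction of the rank.
\end{enumerate}
This is slightly stronger than the statement in \cite{Zhang}, where $X$ is also assumed to be Gorenstein in codimension one and deformations may occur at every stage.
One index in that statement is misprinted; see Remark~\ref{Index}.

\medskip

The only earlier proof we know in this generality is the one in \cite{Zhang}.
It controls degeneracy loci with Fitting ideals and the theory of basic elements \cite{Basic}.
It then defines an invariant $\Sigma$ by means of the Krull--Schmidt theorem, bounds it, and obtains minimal sheaves from a descending chain argument.
We replace these steps by three observations.

First, a map from a sum of line bundles to an $(S_m^+)$ sheaf is injective with $(S_m^+)$ cokernel exactly when it is a subbundle inclusion along some $m$-dimensional linear section.
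Such a section is projective.
This makes the condition open, and it reduces the one codimension estimate we need to the fact that a negative line bundle on a projective curve has no sections.
Second, a minimal sheaf can be written down: divide a primitive sheaf by sections of the lowest possible degrees.
Its minimality follows by cancelling one line bundle at a time (Lemma~\ref{Cancel}).
Third, $\Sigma$ can be read from a quotient of Hilbert series, so there is no question of its being well defined.

\medskip

Several ideas are borrowed.
The plan of comparing two quotients of one sheaf by changing one degree at a time goes back to \cite[Lemma 2.1]{BBM91}, and is also that of \cite[Proposition 2.8]{Hartshorne03} and \cite{Zhang}.
Part (2) of Lemma~\ref{Exchange} is the change of basis used in those proofs, written as the choice of a kernel.
The openness statement appears in \cite[Lemma 3.6]{Nollet96} and \cite[Lemma 2.8]{Zhang}, and Lemma~\ref{Primitive} follows \cite[\S1]{Hartshorne03}.
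For ideal sheaves, minimal elements are constructed from sections of lowest degree in \cite{MDP90,Nollet96,HMDP00} by means of a numerical function $q$, and our use of Hilbert series is modelled on the postulation character of \cite{MDP90}.
No result of these papers is assumed in the proofs below.

\section{Notations and assumptions}

Let $X\subseteq\P^N_k$ be an integral Cohen--Macaulay projective scheme of dimension $n\ge1$ over an infinite field $k$.
Sheaves are coherent, and points need not be closed.
A subscript $*$, as in $H^i_*(\F)$ or $\Ext^i_*(\F,\O)$, denotes the sum over all twists.
An element of a finite dimensional $k$-vector space is \emph{general} if it lies in a suitable nonempty Zariski open subset.
Since $k$ is infinite, finitely many such conditions can be met at once.

For a finite sequence of integers $\a$ we put $\O(\a)=\bigoplus_i\O(-a_i)$, and call sheaves of this form \emph{dissoci\'e}.
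A map $\O(\a)\to\E$ is a list of sections $s_i\in H^0(\E(a_i))$, and we say that $s_i$ has degree $a_i$.
A map $\O(-a)\to\O(-b)$ is zero if $a<b$, and is zero or invertible if $a=b$.
A torsion-free sheaf $\F$ embeds in $\F^{**}$, hence in a dissoci\'e sheaf.
Thus $H^0_*(\F)$ is a finitely generated $k[x_0,\dots,x_N]$-module, and in particular vanishes in low degrees.

A sheaf $\E$ is $(S_j^+)$ if $\E_x$ is free whenever $\dim\O_x\le j$, and $\depth\E_x\ge j$ at all other points $x$.
This condition passes to extensions and to direct summands.
It is empty for $j=0$, and implies torsion-freeness for $j\ge1$.
For every $j\ge n$ it says that $\E$ is locally free, so we lose no sheaves by fixing an integer $m$ with $1\le m\le n$.

\section{Lattice structure}

In this section $\E$ is an $(S_m^+)$ sheaf.
The terms ``reduction'' and ``shape'' are taken from \cite{Zhang}.

\begin{definition}
A \emph{$j$-reduction} of $\E$ is an injection $\O(\a)\to\E$ with $(S_j^+)$ cokernel.
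Its \emph{shape} is $\a$, arranged in non-decreasing order.
A \emph{shape of $\E$} is the shape of an $m$-reduction of $\E$; the empty sequence is one.

We continue every shape by entries $\infty$, and write $\min(\a,\b)$ and $\max(\a,\b)$ for the termwise minimum and maximum.
Let $\Sigma(\a,l)=\#\{i\mid a_i\le l\}$.
We say that $\c$ \emph{dominates} $\a$ if $c_i\le a_i$ for all $i$, or equivalently if $\Sigma(\c,l)\ge\Sigma(\a,l)$ for all $l\in\mathbb Z$.
\end{definition}

\begin{maintheorem}[Semilattice theorem]\label{Semilattice}
Let $\a$ and $\b$ be shapes of $\E$, and let $\c=\min(\a,\b)$.
Then
\[
\a^{(i)}=(c_1,\dots,c_i,a_{i+1},a_{i+2},\dots)
\]
is a shape of $\E$ for every $i\ge0$.
In particular, $\c$ is a shape of $\E$.
\end{maintheorem}

The proof rests on two lemmas.
For a map $\phi:\O(\a)\to\E$, let $D(\phi)$ be the closed set of points $x$ where $\E_x$ is not free or the map of fibers $\phi(x)$ is not injective.
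A \emph{slice} is the intersection of $X$ with a linear subspace of $\P^N_k$ of codimension $n-m$.

\begin{lemma}\label{Slice}\
\begin{enumerate}[leftmargin=*]
\item For $0\le j\le m$, the map $\phi$ is a $j$-reduction if and only if $\codim D(\phi)>j$.
Hence a map is an $m$-reduction if $D(\phi)$ misses one slice, and in that case $D(\phi)$ misses a general slice.
\item The $m$-reductions are the $k$-points of an open subscheme $T$ of the affine space $\Hom(\O(\a),\E)$.
The universal map is injective on every fiber of $X\times T\to T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $j$-reduction splits at each point of codimension $\le j$, so $D(\phi)$ contains no such point.
Conversely, let $\codim D(\phi)>j$.
Then $\phi$ is generically injective, hence injective, and its cokernel is free in codimension $\le j$.
At any other point $x$ the cokernel has depth at least $\min(\depth\E_x,\dim\O_x-1)\ge j$.
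Finally, a closed subset of $X$ misses a general slice if its codimension exceeds $m$, and meets every slice otherwise.

(2) Let $V$ be the affine space, and let $Y$ be a slice along which $\E$ is locally free.
The locus in $Y\times V$ where the universal map drops rank is closed.
So is its image in $V$, because $Y$ is projective.
Take for $T$ the union of the complements of these images as $Y$ varies, and apply (1).
For any $t\in T$, the map at $t$ has full rank along some $Y_{k(t)}$.
This set meets every component of the Cohen--Macaulay scheme $X_{k(t)}$, so the map is injective.
\end{proof}

Thus the restriction of an $m$-reduction to a dissoci\'e summand is an $m$-reduction, and if $\a$ is a shape of $\E$, then a general map $\O(\a)\to\E$ is an $m$-reduction.

\begin{lemma}[Exchange]\label{Exchange}
Let $\sC$ be dissoci\'e and let $\sB=\bigoplus_{j=1}^v\O(-b_j)$, where $v\ge1$ and $a<b_1\le\dots\le b_v$.
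Suppose that
\[
(\gamma,s):\sC\oplus\O(-a)\to\E\qquad\text{and}\qquad(\gamma,\psi):\sC\oplus\sB\to\E
\]
are $m$-reductions.
\begin{enumerate}[leftmargin=*]
\item The map $(\gamma,s,\psi)$ is an $(m-1)$-reduction.
\item The map $(\gamma,s,\psi|_{\sB'})$ is an $m$-reduction for some summand $\sB'\cong\bigoplus_{j=2}^v\O(-b_j)$ of $\sB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a slice $Y$ missing $D(\gamma,s)$ and $D(\gamma,\psi)$, and give $Z=Y\cap D(\gamma,s,\psi)$ its reduced structure.
Along $Y$ the map $(\gamma,\psi)$ is a subbundle inclusion, and $Z$ is the locus where $s$ takes values in this subbundle.
Therefore
\[
s|_Z=\gamma\alpha+\psi\beta\qquad\text{with}\quad\alpha:\O_Z(-a)\to\sC|_Z,\quad\beta:\O_Z(-a)\to\sB|_Z.
\]
The map $\beta$ vanishes nowhere, since $(\gamma,s)$ has full rank along $Y$.
But its entries are sections of the negative line bundles $\O_Z(a-b_j)$, so they vanish on every positive dimensional component of the projective scheme $Z$.
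Hence $Z$ is finite.
A closed set of codimension less than $m$ meets every slice in positive dimension, so $\codim D(\gamma,s,\psi)\ge m$.

(2) The sheaf $\sB^*(-b_1)$ is globally generated.
So a general map $\pi:\sB\to\O(-b_1)$ has $\pi\beta(z)\ne0$ at each of the finitely many points $z\in Z$, and is invertible on the first summand of $\sB$.
Put $\sB'=\ker\pi$, which is a complement to that summand.
The map $(\gamma,s,\psi|_{\sB'})$ has full rank on $Y\setminus Z$ because $(\gamma,s,\psi)$ does.
It has full rank at $z\in Z$ because $\beta(z)$ does not lie in the fiber of $\sB'$.
Now apply Lemma~\ref{Slice}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Semilattice}]
Define $\b^{(i)}$ in the same way as $\a^{(i)}$.
We show by induction on $i$ that both are shapes, the case $i=0$ being the hypothesis.
For the step from $i-1$ to $i$, we may assume by symmetry that $a_i\le b_i$, so that $\a^{(i)}=\a^{(i-1)}$.
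If $a_i=b_i$, then also $\b^{(i)}=\b^{(i-1)}$.
If $a_i<b_i=\infty$, then $\b^{(i)}$ is an initial segment of $\a^{(i)}$.
Otherwise take general maps $\gamma$, $s$ and $\psi$ of degrees $(c_1,\dots,c_{i-1})$, $a_i$ and $(b_i,b_{i+1},\dots)$.
By induction $(\gamma,s)$ and $(\gamma,\psi)$ are $m$-reductions, and Lemma~\ref{Exchange}(2) gives one of shape $\b^{(i)}$.
\end{proof}

The entries of the shapes of $\E$ are bounded below, and at most $\rank\E$ entries of a shape are finite.
So there is a lexicographically first shape: make the first entry as small as possible, then the second, and so on.
We call it the \emph{greedy shape} $\g(\E)$.
For any shape $\a$, the shape $\min(\g(\E),\a)$ cannot come before $\g(\E)$, so it equals $\g(\E)$.
Thus \emph{the greedy shape dominates every shape of $\E$}.
The next lemma says that nothing is gained by first adding line bundles to $\E$.

\begin{lemma}[Cancellation]\label{Cancel}
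Every shape $\a$ of $\E\oplus\O(\b)$ satisfies
\[
\Sigma(\a,l)\le\Sigma(\g(\E),l)+\Sigma(\b,l)\qquad\text{for all }l\in\mathbb Z.
\]
\end{lemma}
\begin{proof}
By induction on the length of $\b$, we may assume that $\O(\b)=\O(-b)$.
We may also assume that $\a$ is the greedy shape of $\E\oplus\O(-b)$.
Let $a_1,\dots,a_{i-1}$ be its entries less than $b$.
Sections of these degrees lie in $\E$, so adjoining the summand $\O(-b)$ to them shows that $(a_1,\dots,a_{i-1},b)$ is a shape of $\E\oplus\O(-b)$.
It is dominated by $\a$, whence $a_i=b$.

In a general $m$-reduction of shape $\a$, the component $\O(-a_i)\to\O(-b)$ is therefore invertible.
The quotient of $\E\oplus\O(-b)$ by the $i$-th section is then isomorphic to $\E$, and the other sections form an $m$-reduction of it.
So $\a$ with the entry $b$ deleted is a shape of $\E$, and is dominated by $\g(\E)$.
\end{proof}

\begin{remark}
Besides shortening the argument, the slice avoids a difficulty.
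Step 2 in the proof of \cite[Theorem 2.10]{Zhang} asserts that an $(S_m^+)$ sheaf stays torsion-free on each subvariety of codimension less than $m$, and this can fail.
On $\P^4_k$, the cokernel of the map $\O(-1)\to\O^4$ given by the equations of a rational point $p$ is $(S_3^+)$.
Its restriction to an integral surface of depth one at $p$ has depth zero at $p$, by the Auslander--Buchsbaum formula.
\end{remark}

\section{Biliaison of sheaves}

We recall the equivalence relation and the moves of \cite[\S3]{Zhang}.

\begin{definition}\
\begin{enumerate}[leftmargin=*]
\item The cokernels of injections $\O(\a)\to\E\oplus\O(\b)$ are the \emph{descendants} of $\E$.
\emph{Biliaison} is the smallest equivalence relation under which every sheaf is equivalent to its descendants.
\item An \emph{elementary $(S_j^+)$-biliaison} of \emph{height} $a-b$ from $\F$ to $\G$ consists of $j$-reductions $\O(-a)\to\F$ and $\O(-b)\to\G$ with isomorphic cokernels.
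\item A \emph{rigid family} over a rational variety $T$ is the cokernel of a map $\O(\a)_T\to\E_T$ on $X\times T$ that is injective on each fiber over $T$.
Passing from one member to another is a \emph{rigid deformation}.
\end{enumerate}
\end{definition}

By Lemma~\ref{Slice}(2), the cokernels of the $m$-reductions of $\E$ with a given shape all lie in one rigid family.
The next theorem passes between different shapes.

\begin{maintheorem}[Descent theorem]\label{Descent}
Let $\F$ be the cokernel of an $m$-reduction of $\E$ with shape $\a$, and let $\c$ be a shape of $\E$ that dominates $\a$.
There are cokernels $\F_0,\dots,\F_u$ and $\G$ of $m$-reductions of $\E$, the last of shape $\c$, such that
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $\F$ and $\F_0$ lie in a rigid family;
\item for each $i\ge1$, either $\F_{i-1}=\F_i$ or there is an elementary $(S_{m-1}^+)$-biliaison of negative height from $\F_{i-1}$ to $\F_i$;
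\item $\G$ is the cokernel of an $m$-reduction of $\F_u$, and $\G=\F_u$ if $\rank\G=\rank\F$.
\end{enumerate}
\end{maintheorem}
\begin{proof}
Let $u\le w$ be the lengths of $\a$ and $\c$.
Choose general sections $t_1,\dots,t_w$ of degrees $\c$ and $s_1,\dots,s_u$ of degrees $\a$, subject only to $s_i=t_i$ when $a_i=c_i$.
Put
\[
\F_i=\E/(t_1,\dots,t_i,s_{i+1},\dots,s_u),\qquad\G=\E/(t_1,\dots,t_w).
\]
Each of these lists is general for its degrees, and the degrees form a shape by Theorem~\ref{Semilattice}.
So each list is an $m$-reduction.
Now (a) holds because $\F$ and $\F_0$ come from the same shape, and $t_{u+1},\dots,t_w$ give (c).

If $c_i=a_i$, then $\F_{i-1}=\F_i$.
If $c_i<a_i$, apply Lemma~\ref{Exchange}(1) with $\gamma=(t_1,\dots,t_{i-1})$, $s=t_i$ and $\psi=(s_i,\dots,s_u)$.
It shows that $(t_1,\dots,t_i,s_i,\dots,s_u)$ is injective with an $(S_{m-1}^+)$ cokernel $\Q$.
The exact sequences
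\[
0\to\O(-c_i)\xrightarrow{t_i}\F_{i-1}\to\Q\to0,\qquad
0\to\O(-a_i)\xrightarrow{s_i}\F_i\to\Q\to0
\]
form an elementary biliaison of height $c_i-a_i<0$.
\end{proof}

\section{Minimal sheaves}

From now until Proposition~\ref{Max} we assume that $H^1_*(\O_X)=0$.
A sheaf $\sP$ is \emph{primitive} if $\Ext^1_*(\sP,\O)=0$.
Our assumption says that dissoci\'e sheaves are primitive.

\begin{lemma}\label{Primitive}
The biliaison class of an $(S_m^+)$ sheaf $\F$ contains a primitive $(S_m^+)$ sheaf.
If $\sP$ is a primitive sheaf, then every sheaf in its class is a descendant of $\sP$.
\end{lemma}
\begin{proof}
Write $\F=\sL/\K$ with $\sL$ dissoci\'e.
Then $\Ext^1_*(\F,\O)$ is a quotient of $H^0_*(\K^*)$, so it has finitely many homogeneous generators.
They define an extension $0\to\O(\a)\to\sP\to\F\to0$ whose connecting map onto $\Ext^1_*(\F,\O)$ is surjective.
Thus $\sP$ is primitive, and it is $(S_m^+)$ as an extension of such sheaves.

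Biliaison is generated by the surjections $\G\to\G'$ with dissoci\'e kernel $\sA$.
So for the second claim it suffices to show that $\G$ is a descendant of $\sP$ if and only if $\G'$ is.
Let $\sL$ be dissoci\'e.
If $\sP\oplus\sL\to\G$ is onto with dissoci\'e kernel, then the kernel of the composite to $\G'$ is an extension of dissoci\'e sheaves, which splits.
Conversely, a surjection $\sP\oplus\sL\to\G'$ lifts to $\G$ because $\Ext^1(\sP\oplus\sL,\sA)=0$.
The resulting map $\sP\oplus\sL\oplus\sA\to\G$ is onto and has an isomorphic kernel.
\end{proof}

\begin{definition}
For a torsion-free sheaf $\F$, let $H_\F(z)=\sum_l h^0(\F(l))z^l\in\mathbb Q((z))$, and define $\sigma(\F,l)$ by
\[
\sum_l\sigma(\F,l)\,z^l=\frac{H_\F(z)}{(1-z)\,H_\O(z)}.
\]
Write $\F\preceq\G$ if $\sigma(\F,l)\le\sigma(\G,l)$ for all $l$.
An $(S_m^+)$ sheaf $\M$ is \emph{minimal} if $\M\preceq\F$ for every $(S_m^+)$ sheaf $\F$ in its biliaison class.
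\end{definition}

We have $\sigma(\O(\a),l)=\Sigma(\a,l)$.
An exact sequence $0\to\O(\a)\to\E\oplus\O(\b)\to\F\to0$ of torsion-free sheaves stays exact under $H^0_*$, so
\begin{equation}\label{Additive}
\sigma(\F,l)=\sigma(\E,l)+\Sigma(\b,l)-\Sigma(\a,l).
\end{equation}
In \cite[\S4]{Zhang}, sheaves are ordered by the function $\Sigma(\b,l)-\Sigma(\a,l)$, computed with $\E$ a fixed primitive sheaf of the class.
By \eqref{Additive}, that preorder is $\preceq$.

\begin{maintheorem}[Minimal sheaves and the structure of a class]\label{Main}
Assume that $H^1_*(\O_X)=0$, and consider a biliaison class containing an $(S_m^+)$ sheaf.
\begin{enumerate}[leftmargin=*]
\item The class contains a minimal $(S_m^+)$ sheaf.
One is the cokernel of any $m$-reduction of greedy shape of any primitive $(S_m^+)$ sheaf in the class.
\item Two $(S_m^+)$ sheaves $\F,\F'$ in the class with $\F\preceq\F'\preceq\F$ lie in a rigid family.
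This applies to any two minimal ones.
\item Every $(S_m^+)$ sheaf $\F$ in the class is carried to a minimal one, through $(S_m^+)$ sheaves of the class, by one rigid deformation, finitely many elementary $(S_{m-1}^+)$-biliaisons of negative height, and the passage to the cokernel of an $m$-reduction.
The last step is not needed if $\F$ has the least rank among the $(S_m^+)$ sheaves of the class.
\end{enumerate}
\end{maintheorem}
\begin{proof}
By Lemma~\ref{Primitive}, the class contains a primitive $(S_m^+)$ sheaf $\sP$, and each $(S_m^+)$ sheaf $\F$ of the class is the cokernel of an $m$-reduction $\O(\a)\to\sP\oplus\O(\b)$.
Let $\M$ be the cokernel of an $m$-reduction of $\sP$ with shape $\g=\g(\sP)$.

(1) By \eqref{Additive} and Lemma~\ref{Cancel},
\[
\sigma(\F,l)-\sigma(\M,l)=\Sigma(\g,l)+\Sigma(\b,l)-\Sigma(\a,l)\ge0.
\]

(2) After adding identity maps of dissoci\'e sheaves to their presentations, $\F$ and $\F'$ are cokernels of $m$-reductions of one sheaf $\sP\oplus\O(\b)\oplus\O(\b')$.
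By \eqref{Additive} the two shapes agree, and Lemma~\ref{Slice}(2) applies.

(3) Apply Theorem~\ref{Descent} to $\F$ and the greedy shape of $\sP\oplus\O(\b)$.
The last sheaf $\G$ satisfies $\G\preceq\M$ by \eqref{Additive}, because $\M$ is also the cokernel of an $m$-reduction of $\sP\oplus\O(\b)$.
Hence $\G$ is minimal.
If $\F$ has the least rank, then $\rank\G=\rank\F$ and the last step is absent.
\end{proof}

A rigid deformation preserves the Hilbert function.
It also preserves the module $H^i_*$ for each $i$ with $H^i_*(\O_X)=H^{i+1}_*(\O_X)=0$, by the long exact sequence.

\begin{remark}\label{Index}
The strong structure theorem of \cite{Zhang} is printed with $(S_m^+)$-biliaisons.
It is deduced there from the weak structure theorem, which provides $(S_{m-1}^+)$-biliaisons, and $m-1$ is the correct index.
Indeed, take $X=\P^2_k$ and $m=2$.
The Euler sequence puts the tangent bundle in the class of the zero sheaf, which is the minimal one.
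A rank two bundle with Chern polynomial $1+3h+3h^2$ is not an extension of line bundles, so it has no nonzero $2$-reduction.
Since rigid deformations preserve Chern classes, the printed moves never lead to the zero sheaf.
The same example shows that a value $m>n$ must be replaced by $n$ in (3).
\end{remark}

\section{Applications}

We close by recovering three other results of \cite{Zhang}.
None of them was used above.
The first is the weak structure theorem for sheaves with a common ancestor, which is the case treated in the proof given there.

\begin{corollary}
Any two $(S_m^+)$ descendants of one sheaf are joined by rigid deformations, elementary $(S_{m-1}^+)$-biliaisons and at most one $m$-reduction.
No reduction is needed if their ranks agree.
\end{corollary}
\begin{proof}
As in Theorem~\ref{Main}(2), they are cokernels of $m$-reductions of one sheaf, with shapes $\a$ and $\b$.
Apply Theorem~\ref{Descent} to both with $\c=\min(\a,\b)$.
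The two chains end in one rigid family, and only a shape shorter than $\c$ requires a reduction.
\end{proof}

This proof does not use the vanishing of $H^1_*(\O_X)$.
With that vanishing, Lemma~\ref{Primitive} shows that the corollary covers any two $(S_m^+)$ sheaves in a class.
The second result is the sufficient condition for minimality, to which we can add an exact criterion.

\begin{corollary}
Let $\F$ be the cokernel of an $m$-reduction of shape $\a$ of a primitive sheaf $\sP$.
Then $\F$ is minimal if and only if $\a=\g(\sP)$.
This holds if $\F$ has the least rank among the $(S_m^+)$ sheaves of its class and $H^0(\F(l))=0$ for all $l$ less than the largest finite entry of $\a$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{Main}(1) and \eqref{Additive}.
Under the hypotheses of the second, $\a$ and $\g=\g(\sP)$ have the same length.
Suppose that $g_i<a_i$ for some $i$.
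The first $i$ sections of an $m$-reduction of shape $\g$ then vanish in $\F$, so they lie in $\O(\a)$, and for degree reasons in its first $i-1$ summands.
This contradicts their independence.
\end{proof}

The third result completes Theorem~\ref{Semilattice} when $m=1$, and needs no assumption on $H^1_*(\O_X)$.
The argument is a variant of that for \cite[Theorem 2.11]{Zhang}.

\begin{proposition}\label{Max}
If $m=1$ and $\a,\b$ are shapes of $\E$, then so is $\d=\max(\a,\b)$.
\end{proposition}
\begin{proof}
After truncation, $\a$ and $\b$ have the same length $u$.
We show by descending induction on $i$ that $(a_1,\dots,a_i,d_{i+1},\dots,d_u)$ and $(b_1,\dots,b_i,d_{i+1},\dots,d_u)$ are shapes.
To pass from $i$ to $i-1$ we may assume that $a_i<b_i$.
Take general $1$-reductions $\phi=(s_1,\dots,s_i,\gamma)$ and $\psi=(t_1,\dots,t_i,\gamma)$ of these two shapes.
Their images are saturated, have equal rank, and have different Hilbert series, so $\im\psi\not\subseteq\im\phi$.
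Hence some $t_j$ is nonzero in the torsion-free sheaf $\coker\phi$.
Multiplying it by a form gives a section $t$ of degree $b_i$ with $D(\phi,t)\ne X$.

Replace $s_i$ in $\phi$ by $t+fs_i$, where $f\in H^0(\O(b_i-a_i))$.
The new map has full rank outside $D(\phi,t)$.
That set has finitely many points of codimension one, and $\phi$ has full rank at each of them.
So at each of them, the $f$ for which the new map drops rank lie in a proper affine subspace.
A general $f$ therefore gives a $1$-reduction of shape $(a_1,\dots,a_{i-1},d_i,\dots,d_u)$.
\end{proof}

\end{document}
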